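\documentclass[reqno,11pt]{article}
\usepackage{a4wide,mathrsfs,mathtools,amsmath,amsthm,amssymb,bbm,esint}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{{\rm X}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\Hc}{{\rm H}}
\newcommand{\M}{\mathscr M}
\newcommand{\Ns}{\mathscr N}
\newcommand{\F}{\mathcal F}
\newcommand{\sfd}{{\sf d}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\1}{\mathbbm 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\fr}{\penalty-20\null\hfill\(\blacksquare\)}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
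\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{When duals and pullbacks of normed modules commute}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the dual of the pullback of a normed module is the pullback of its dual if and only if the module is Asplund over the set where the map has a diffuse part. No separability is assumed. We characterize Asplund modules both fibrewise and through their Banach spaces of $p$-integrable elements.

Gigli, Lu\v{c}i\'c and Pasqualetto described the dual of the pullback by weakly$^*$ measurable sections of two particular bundles. We extend their description to a class that also contains every strong Banach bundle with at most $\aleph_1$ generators, and show that it can fail with $\aleph_2$ generators.
\end{abstract}

\tableofcontents

\section{Introduction}

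In the calculus on metric measure spaces of \cite{Gigli14}, $1$-forms and vector fields are elements of normed modules, and they are transported along maps by pullback. For a module $\M$ over $(\X,\mu_\X)$ and a map $\varphi\colon\Y\to\X$ there is a canonical isometric inclusion
\begin{equation}\label{eq:incl}
\varphi^*\M^*\subset(\varphi^*\M)^*.
\end{equation}
Objects such as the velocity of a test plan are naturally defined in the larger space. To treat them as vector fields one needs them to lie in the smaller one.

The main result of Gigli, Lu\v{c}i\'c and Pasqualetto \cite[Theorems 3.11 and 4.19]{GLP} describes the larger space. They construct two Banach bundles having $\M$ as space of sections, one by martingales and one by liftings. For these, they identify $(\varphi^*\M)^*$ with the weakly$^*$ measurable sections of the pulled back dual fibres. Two questions remain, the first of which is raised in the introduction of \cite{GLP} for the cotangent module:
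\begin{itemize}
\item When is \eqref{eq:incl} an equality? In other words, when can the weakly$^*$ measurable sections be taken strongly measurable?
\item Does the description hold for any given bundle representing $\M$?
\end{itemize}
If $\X$ is a point, the first question has a classical answer: for $p\in(1,\infty)$ one has $L^p(\mu;B)'=L^q(\mu;B')$ if and only if $\mu$ is purely atomic or $B$ is an Asplund space, meaning that its separable subspaces have separable duals \cite{DU,Stegall,Uhl}. Accordingly, we call a module \emph{Asplund} if its countably generated closed submodules have countably generated duals. We also associate to $\varphi$ its \emph{diffuse set} $D_\varphi\subset\X$ (Definition \ref{def:diffuse}), which is informally the set of points over which the fibre of $\varphi$ is not purely atomic. Our results, valid on arbitrary $\sigma$-finite spaces and for any $\varphi$ with $\varphi_*\mu_\Y\ll\mu_\X$, are the following.
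\begin{itemize}
\item[1)] \emph{Equality holds in \eqref{eq:incl} if and only if $\M$ is Asplund on $D_\varphi$} (Theorem \ref{thm:main}). This is also exactly the case in which the weak sections of \cite{GLP} can be replaced by strong ones (Corollary \ref{cor:strong}).
\item[2)] $\M$ is Asplund if and only if its $2$-integrable elements form an Asplund Banach space. For a separable bundle, this happens if and only if almost every fibre has separable dual (Theorem \ref{thm:asplund}).
\item[3)] The description by weak sections holds for a class of bundles that contains those of \cite{GLP}, all subbundles of a constant bundle, and \emph{every} bundle whose module of sections has at most $\aleph_1$ generators (Theorem \ref{thm:weak} and Proposition \ref{prop:classes}). It does not hold for all bundles. It can fail with $\aleph_2$ generators, and it can fail over the Lebesgue interval (Section \ref{se:counter}).
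\end{itemize}
The appendix exhibits a compact metric measure space with a test plan whose velocity is not in the pullback of the tangent module.

\medskip

Concerning earlier work, equality in \eqref{eq:incl} is proved in \cite[Section 1.6]{Gigli14} when $\M^*$ is separable. The inclusion has sequentially weakly$^*$ dense image over separable measure spaces \cite[Theorem B.1]{GLP}. We know of no previous necessary and sufficient condition beyond the Lebesgue--Bochner case. For $\varphi={\rm id}$ and subbundles of a constant bundle, the weak description is due to \cite{LPV}. That paper also proves the analogue of 2) for reflexivity of separable bundles, following \cite{HLR}. Duality for fields of separable Banach spaces is studied in \cite[Section 5]{VW} and \cite{FG}. Radon--Nikod\'ym properties for modules are proposed in \cite{KP,ZYL}, and in \cite{ZYL} such a property is used as a sufficient condition for a Bochner-type duality. We do not compare these notions with ours.

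Several of our tools are adapted from classical ones: Szlenk's derivation \cite{Szlenk}, a Cantor scheme in the spirit of \cite{Stegall}, the separable reduction of \cite{Uhl}, and the proof of the lifting theorem \cite{IT}. The use of compatible liftings and the averaging in Lemma \ref{le:average} come from \cite{GLP}. The statement 1) is the one suggested by reading the classical theorem in a Boolean-valued model, see \cite{Kusraev}, but our proof uses no transfer principle. We use the Axiom of Choice freely, so the choice-free variant discussed in \cite[Remark 3.12]{GLP} is not addressed.

\section{Modules and their sections}

\subsection{Duals and pullbacks}

All measure spaces are non-zero, $\sigma$-finite and complete. A measurable map $\varphi\colon\Y\to\X$ is \emph{nonsingular} if $\varphi_*\mu_\Y\ll\mu_\X$. By a \emph{module} over $\X$ we mean a complete $L^0(\mu_\X)$-normed $L^0(\mu_\X)$-module; see \cite{Gigli14,Guo,Pas23}. This notion depends only on the null sets. Thus we assume that all measures are probabilities, except when recalling the martingale bundle of \cite{GLP}. Convergence in a module is convergence in measure of the pointwise norm of the difference. A set \emph{generates} $\M$ if its $L^0$-linear span is dense.

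The dual $\M^*$ consists of the $L^0$-linear maps $\omega\colon\M\to L^0(\mu_\X)$ such that $|\omega(v)|\le g|v|$ for some $g\in L^0(\mu_\X)$. The least such $g$ is $|\omega|$. The pullback $\varphi^*\M$ is the module over $\Y$ generated by elements $\varphi^*v$, depending linearly on $v\in\M$, with $|\varphi^*v|=|v|\circ\varphi$. The \emph{simple} elements $\sum_{j=1}^n\1_{E_j}\varphi^*v_j$, with the $E_j$ disjoint, are dense in it.

We put $\M_p:=\{v\in\M:|v|\in L^p(\mu_\X)\}$ and use the following standard facts \cite{Gigli14,Guo}.
\begin{itemize}
\item[(M1)] Every essential supremum is attained along a countable subfamily.
\item[(M2)] If $\Ns\subset\M$ is a closed submodule, each element of $\Ns^*$ extends to an element of $\M^*$ with the same pointwise norm.
\item[(M3)] For conjugate $p,q\in(1,\infty)$, the Banach dual of $\M_p$ is $(\M^*)_q$, with pairing $\int\omega(v)\,\d\mu_\X$.
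\item[(M4)] A linear map $T\colon\M\to L^0(\mu_\Y)$ with $|T(v)|\le g\,|v|\circ\varphi$ has the form $T(v)=L(\varphi^*v)$ for a unique $L\in(\varphi^*\M)^*$, and $|L|\le g$. For every $L\in(\varphi^*\M)^*$,
\begin{equation}\label{eq:norm}
|L|=\esssup_{v\in\M,\ |v|\le1}L(\varphi^*v).
\end{equation}
\end{itemize}
Property (M4), which is the $L^0$ form of \cite[Theorem A.1]{GLP}, follows by defining $L$ on simple elements and extending by continuity. The rule $(\varphi^*\omega)(\varphi^*v):=\omega(v)\circ\varphi$ identifies $\varphi^*\M^*$ with a closed submodule of $(\varphi^*\M)^*$; this is \eqref{eq:incl}. If $\Ns\subset\M$ is a closed submodule, then so is $\varphi^*\Ns\subset\varphi^*\M$, and restriction maps $\varphi^*\M^*$ into $\varphi^*\Ns^*$.

\begin{remark}\label{re:lp}{\rm
The $L^p$-normed modules of \cite{GLP} are the spaces $\M_p$. If $\varphi_*\mu_\Y=\mu_\X$, their pullbacks are the spaces $(\varphi^*\M)_p$. Their duals are $(\M^*)_q$ for $p<\infty$, and $(\M^*)_\infty$ under the convention of \cite[Section 4]{GLP} for $p=\infty$. Any element of a module becomes bounded and $p$-integrable after multiplication by a positive function. Hence an inclusion of modules is an equality if and only if it is so on the $p$-integrable elements, and our results cover all exponents at once.
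\fr}\end{remark}

\subsection{Strong and weak sections}

We use the bundles of \cite[Section 2]{GLP}. A \emph{strong Banach bundle} is a family $V_\star=\{V_x\}_{x\in\X}$ of Banach spaces with a set of \emph{test sections}. Test sections must have measurable norm and be closed under linear combinations up to null sets. A section $v$ is \emph{strongly measurable} if $\|v(\cdot)-u(\cdot)\|$ is measurable for every test section $u$, and $\inf_n\|v(x)-u_n(x)\|=0$ a.e.\ for some sequence $(u_n)$ of test sections. Modulo null sets these sections form a module $\M$, and we say that $V_\star$ \emph{represents} $\M$. Every module is represented by some bundle \cite{DMLP}, \cite[Proposition 4.8]{GLP}.

A section $w$ over $\Y$, with $w(y)\in V'_{\varphi(y)}$, is \emph{weakly measurable} if $\langle w,v\circ\varphi\rangle$ is measurable for every test section $v$, and hence for every $v\in\M$. Two such sections are identified if these functions agree a.e.\ for each $v$. We call $L^0_{\sf weak}(V'_{\varphi(\star)};\mu_\Y)$ the quotient, and set
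\[
|w|:=\esssup_{v\in\M,\ |v|\le1}\langle w,v\circ\varphi\rangle.
\]
By (M1),
\begin{equation}\label{eq:weaknorm}
|w|(y)\le\|w(y)\|\qquad\text{for a.e.\ }y.
\end{equation}
Thus (M4) gives an injective, $L^0$-linear map that preserves the pointwise norm:
\[
\mathcal I\colon L^0_{\sf weak}(V'_{\varphi(\star)};\mu_\Y)\to(\varphi^*\M)^*,\qquad \mathcal I(w)(\varphi^*v):=\langle w,v\circ\varphi\rangle.
\]

\section{The dual of the pullback as space of weak sections}

\subsection{Compatible linear liftings}

Let $\F\subset\Sigma_\Y$ be a $\sigma$-algebra. A \emph{linear lifting} on $\F$ is a positive linear map $\rho$ from $L^\infty(\F,\mu_\Y)$ to the bounded $\Sigma_\Y$-measurable functions, such that $\rho(1)\equiv1$ and $\rho(f)$ is a representative of $f$. Multiplicativity is not required. Positivity gives:
\begin{equation}\label{eq:local}
\text{if $\rho(\1_A)(y)=1$, then $\rho(f)(y)$ depends only on $f\1_A$.}
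\end{equation}
The next lemma follows the usual proof of the lifting theorem.

\begin{lemma}\label{le:extend}
Every linear lifting on $\F$ extends to a linear lifting on $\Sigma_\Y$. In particular, linear liftings on $\Sigma_\Y$ exist.
\end{lemma}
\begin{proof}
We apply Zorn's lemma to the extensions of $\rho$, adding the null sets to all $\sigma$-algebras. If a chain has no countable cofinal subset, its union is an upper bound. Otherwise, take an increasing cofinal sequence $(\F_k,\rho_k)$ and a free ultrafilter $\mathcal U$ on $\N$. On $\sigma(\bigcup_k\F_k)$ put
\[
\rho_\infty(f)(y):=\lim_{k\to\mathcal U}\rho_k\big(\E[f|\F_k]\big)(y).
\]
By martingale convergence and completeness of $\mu_\Y$, this is a linear lifting. It extends each $\rho_k$.

Now let $(\F,\rho)$ be maximal and let $E_1\in\Sigma_\Y$. Put $E_2:=\Y\setminus E_1$ and $A_j:=\{\E[\1_{E_j}|\F]>0\}$. Each $f\in L^\infty(\sigma(\F,E_1))$ agrees on $E_j$ with some $g_j\in L^\infty(\F)$. The function $g_j\1_{A_j}$ is unique, and depends on $f$ in a linear and positive way. Define
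\[
\rho'(f)(y):=\rho(g_j)(y)\qquad\text{if }y\in E_j\text{ and }\rho(\1_{A_j})(y)=1.
\]
This is well posed by \eqref{eq:local}, and covers almost every $y$. At the remaining points put $\rho'(f)(y):=\rho(\E[f|\F])(y)$. Then $\rho'$ is a linear lifting extending $\rho$, so $E_1\in\F$ by maximality. For the last claim, start from the trivial $\sigma$-algebra.
\end{proof}

\begin{corollary}\label{cor:compat}
Let $\varphi$ be nonsingular and $\rho$ a linear lifting on $\Sigma_\X$. There are a linear lifting $\rho_\Y$ on $\Sigma_\Y$ and a conull set $\Y_0\subset\Y$ such that $\rho_\Y(f\circ\varphi)=\rho(f)\circ\varphi$ on $\Y_0$ for every $f\in L^\infty(\mu_\X)$.
\end{corollary}
\begin{proof}
Let $S:=\{\d\varphi_*\mu_\Y/\d\mu_\X>0\}$ and $\Y_0:=\varphi^{-1}(\{\rho(\1_S)=1\})$. For $y\in\Y_0$, the number $\rho(f)(\varphi(y))$ depends only on $f\1_S$, hence only on the class of $f\circ\varphi$. Use it as the value at $y$ of a linear lifting on $\varphi^{-1}(\Sigma_\X)$. Outside $\Y_0$, use the value at a fixed point of $\Y_0$. Then apply Lemma \ref{le:extend}.
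\end{proof}

\subsection{Admissible bundles}

The following condition is a one-sided, almost everywhere version of the existence of a lifting in a bundle, a notion due to Gutman \cite{Gutman}.

\begin{definition}[Admissible bundle]
A bundle $V_\star$ representing $\M$ is \emph{admissible} if there are a linear lifting $\rho$ on $\Sigma_\X$, strongly measurable sections $(v_i)_{i\in I}$ that belong to $\M_\infty$ and generate $\M$, and null sets $(N_i)_{i\in I}$, such that
\begin{equation}\label{eq:adm}
\rho\Big(\Big|\sum_{i\in F}a_iv_i\Big|\Big)(x)\le\Big\|\sum_{i\in F}a_iv_i(x)\Big\|_{V_x}
\end{equation}
for every finite $F\subset I$, all $a_i\in\R$ and every $x\notin\bigcup_{i\in F}N_i$.
\end{definition}

\begin{theorem}[Weak description]\label{thm:weak}
Let $V_\star$ be an admissible bundle representing $\M$, and let $\varphi$ be nonsingular. Then $\mathcal I$ is an isomorphism of modules. Moreover, each $L\in(\varphi^*\M)^*$ is represented by a section $w$ with $\|w(y)\|=|L|(y)$ for a.e.\ $y$.
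\end{theorem}
\begin{proof}
Suppose first that $|L|\le1$, and take $\rho_\Y$ and $\Y_0$ from Corollary \ref{cor:compat}. Fix $y\in\Y_0$. Let $v=\sum_ia_iv_i$ be a finite combination involving only indices with $\varphi(y)\notin N_i$. Then
\[
\big|\rho_\Y(L(\varphi^*v))(y)\big|\le\rho_\Y(|v|\circ\varphi)(y)=\rho(|v|)(\varphi(y))\le\Big\|\sum_ia_iv_i(\varphi(y))\Big\|.
\]
Hence $\sum_ia_iv_i(\varphi(y))\mapsto\rho_\Y(L(\varphi^*v))(y)$ is a well-defined linear functional of norm at most $1$ on a subspace of $V_{\varphi(y)}$. Let $w(y)$ be a Hahn--Banach extension of it, and put $w:=0$ outside $\Y_0$.

The set of $v\in\M$ such that $\langle w,v\circ\varphi\rangle=L(\varphi^*v)$ a.e.\ is a closed submodule. It contains every $v_i$, so it is $\M$. Thus $w$ is weakly measurable and $\mathcal I(w)=L$.

For general $L$, apply this to $L/|L|$, taken as $0$ where $|L|=0$, and multiply by $|L|$. We get $\|w(y)\|\le|L|(y)$ a.e. Equality follows from \eqref{eq:weaknorm}.
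\end{proof}

\begin{proposition}\label{prop:classes}
The following bundles are admissible:
\begin{itemize}
\item[i)] every bundle representing a module with at most $\aleph_1$ generators;
\item[ii)] every bundle whose fibres are subspaces of a fixed Banach space $B$ and whose test sections are strongly measurable $B$-valued maps;
\item[iii)] the lifting bundle of \cite[Section 4]{GLP};
\item[iv)] the martingale bundle of \cite[Section 3]{GLP}.
\end{itemize}
\end{proposition}
\begin{proof}
(i) Take bounded generators $(v_\alpha)_{\alpha<\omega_1}$ and any $\rho$. Choose a null set $N_\alpha$ outside which \eqref{eq:adm} is an equality for the countably many rational combinations of $\{v_\beta:\beta\le\alpha\}$. Both sides of \eqref{eq:adm} are continuous in the coefficients. Thus \eqref{eq:adm} holds whenever $x\notin N_{\max F}$.

(ii) Use any $\rho$ and all bounded strongly measurable sections. Given such a section $v$, choose $(b_k)\subset B$ and a null set $N_v$ such that, for $x\notin N_v$,
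\[
\inf_k\|v(x)-b_k\|=0,\qquad \rho(\|v(\cdot)-b_k\|)(x)=\|v(x)-b_k\|\quad\text{for all }k.
\]
Then $\rho(\|v(\cdot)-v(x)\|)(x)\le2\inf_k\|v(x)-b_k\|=0$ for $x\notin N_v$. The triangle inequality gives \eqref{eq:adm}.

(iii) The sections $x\mapsto\ell(v)_x$ depend linearly on $v\in\M_\infty$, and $\|\ell(v)_x\|=\ell(|v|)(x)$ at every point. Take $\rho:=\ell$ and empty null sets.

(iv) Let $E_k(x)$ be the cell containing $x$ in the $k$-th partition used in \cite{GLP}. Outside a null set $N$, these cells have finite positive measure for large $k$. For $x\notin N$ put
\[
\rho(f)(x):=\lim_{k\to\mathcal U}\fint_{E_k(x)}f\,\d\mu_\X,
\]
with $\mathcal U$ a free ultrafilter. On $N$ use the value at a fixed point outside $N$. By martingale convergence, $\rho$ is a linear lifting.

Recall that the fibre at $x$ is built from a linear map $\iota_x$ satisfying
\[
\|\iota_x(v)\|=\inf\sum_j\lim_{k\to\infty}\Big(\fint_{E_k(x)}|u_j|^p\,\d\mu_\X\Big)^{1/p}.
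\]
The infimum is over the finite decompositions $v=\sum_ju_j$ for which all the limits exist and are finite. By the triangle and Jensen inequalities, $\rho(|v|)(x)\le\|\iota_x(v)\|$ for $x\notin N$ and every bounded $v$ in the domain of $\iota_x$. For $v\in\M_p\cap\M_\infty$, the test section associated to $v$ equals $\iota_x(v)$ outside a null set $N_v\supset N$. These sections and null sets satisfy \eqref{eq:adm}.
\end{proof}

By iii), iv) and Remark \ref{re:lp}, Theorem \ref{thm:weak} contains both main theorems of \cite{GLP}.

\subsection{Two counterexamples}\label{se:counter}

The map $\mathcal I$ need not be surjective, even for $\varphi={\rm id}$. Our first example shows that $\aleph_1$ is optimal in Proposition \ref{prop:classes}. Its combinatorial core is Sierpi\'nski's classical argument on sets with countable sections.

\begin{example}[$\aleph_2$ generators]{\rm
Let $A,B$ be disjoint sets of cardinalities $\aleph_1,\aleph_2$. Equip $\X:=A\times B$ with the countable--cocountable probability measure, and put
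\[
V_{(a,b)}:=\ell^1(A\cup B)/\R(e_a-e_b).
\]
The test sections are the images of the finitely supported vectors $u$. The image of $u$ in $V_{(a,b)}$ has norm $\|u\|_1$ unless both $a$ and $b$ lie in the support of $u$, which happens at finitely many points. Hence $\M\cong\ell^1(A\cup B)$.

Let $L\in\M^*$ be given by $L(e_a)=1$ for $a\in A$ and $L(e_b)=0$ for $b\in B$. Suppose that $w$ represents $L$. For each $a$ we have $\langle w(a,b),e_a\rangle=1$ for all but countably many $b$. Since $|B|>\aleph_1$, some $b$ satisfies this identity for every $a$. But $e_a=e_b$ in $V_{(a,b)}$, so $\langle w,e_b\rangle=1$ on the uncountable set $A\times\{b\}$. This contradicts $L(e_b)=0$.
\fr}\end{example}

\begin{example}[Lebesgue measure]{\rm
Let $S=\{x_\alpha:\alpha<\kappa\}\subset[0,1]$ be a non-null set of least cardinality $\kappa$, enumerated without repetitions. Its proper initial segments are null. Let $\lambda_\alpha:=\beth_\alpha$, $\lambda:=\sup_{\alpha<\kappa}\lambda_\alpha$, and let $I:=\mathcal P(\lambda)$ be the power set of $\lambda$. Define fibres and linear maps $q_x\colon\ell^1(I)\to V_x$ by
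\[
V_{x_\alpha}:=\ell^1(\mathcal P(\lambda_\alpha)),\quad q_{x_\alpha}e_A:=e_{A\cap\lambda_\alpha};\qquad\quad V_x:=\ell^1(I),\quad q_x:={\rm id}\quad\text{for }x\notin S.
\]
The test sections are $x\mapsto q_xu$, with $u$ finitely supported. Finitely many distinct subsets of $\lambda$ have distinct traces on $\lambda_\alpha$ for all large $\alpha$. Thus $\|q_xu\|=\|u\|_1$ for a.e.\ $x$, and $\M\cong L^0([0,1];\ell^1(I))$.

Each of the $2^{2^\lambda}$ functions $c\colon I\to\{0,1\}$ defines $L_c\in\M^*$ by $L_c(e_A)\equiv c(A)$. If $w$ represents $L_c$, then $w|_S$ determines $c$, because $S$ is not null. However, $|V'_{x_\alpha}|=\beth_{\alpha+2}<\lambda$, so there are at most $\lambda^\kappa\le2^\lambda$ possibilities for $w|_S$. Therefore some $L_c$ is not represented.
\fr}\end{example}

\section{The theory for countably generated modules}

Throughout this section:
\begin{itemize}
\item[-] $V_\star$ is any strong Banach bundle representing $\M$, not necessarily admissible;
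\item[-] $(u_n)$ is a sequence of strongly measurable sections, generating the closed submodule $\Ns$;
\item[-] $W_x\subset V_x$ is the closed linear span of $\{u_n(x):n\in\N\}$.
\end{itemize}
We need the measurable projection and selection theorems \cite[Theorems III.22 and III.23]{CV}: if $Z$ is Polish and $G\in\Sigma_\X\otimes\mathscr B(Z)$, then the projection of $G$ on $\X$ is measurable and is the domain of a measurable map with graph contained in $G$.

\subsection{Coordinates on the dual ball}

Let $(v_n)$ enumerate the sections $u/\max\{1,\|u(\cdot)\|\}$, where $u$ runs over the rational combinations of the $u_n$. They generate $\Ns$, and $(v_n(x))$ is dense in the unit ball of $W_x$. Give $\Hc:=[-1,1]^\N$ the product topology, and put $\sfd_\infty(a,b):=\sup_n|a_n-b_n|$ for $a,b\in\R^\N$. Define
\[
K_x:=\Big\{a\in\Hc:\ \Big|\sum_nr_na_n\Big|\le\Big\|\sum_nr_nv_n(x)\Big\|\text{ for all finitely supported }r\in\Q^\N\Big\}.
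\]
The sets $K_x$ are compact and contain $0$, and their graph belongs to $\Sigma_\X\otimes\mathscr B(\Hc)$. The map $\xi\mapsto(\xi(v_n(x)))_n$ is an isometry from the unit ball of $W_x'$ onto $(K_x,\sfd_\infty)$.

\begin{lemma}\label{le:coord}
Let $\varphi$ be nonsingular. For $L\in(\varphi^*\Ns)^*$ put $a_L:=(L(\varphi^*v_n))_n$. Then
\[
|L|=\sup_n|L(\varphi^*v_n)|.
\]
Moreover, $L\mapsto a_L$ is a bijection from $\{|L|\le1\}$ onto the classes of measurable maps $a\colon\Y\to\Hc$ such that $a(y)\in K_{\varphi(y)}$ a.e.
\end{lemma}
\begin{proof}
Let $g\le|L|$ denote the supremum. For a rational combination $u$ of the $u_n$, we have $|L(\varphi^*u)|\le g\max\{1,|u|\circ\varphi\}$. Apply this to $ku$, divide by $k$ and let $k\to\infty$. This gives $|L(\varphi^*u)|\le g\,|u|\circ\varphi$, and so $|L|\le g$ by density.

If $|L|\le1$, then clearly $a_L(y)\in K_{\varphi(y)}$ a.e. Conversely, given $a$, put $L(\sum_nf_n\varphi^*v_n):=\sum_nf_na_n$ for finitely many rational-valued simple functions $f_n$. By the definition of $K_x$, this is well posed and $|L(U)|\le|U|$ for every such sum $U$. These sums are dense, so $L$ extends to the required functional.
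\end{proof}

We use the same notation $a_\omega$ for $\omega\in\Ns^*$, which is the case $\varphi={\rm id}$.

\subsection{A measurable dichotomy}

Let $\Delta:=\{0,1\}^\N$, and let $\tau$ be the fair coin-tossing measure on it.

\begin{proposition}\label{prop:dich}
Exactly one of the following holds.
\begin{itemize}
\item[\rm(I)] There is a sequence $(\omega_k)\subset\Ns^*$, with $|\omega_k|\le1$, such that $\{a_{\omega_k}(x):k\in\N\}$ is $\sfd_\infty$-dense in $K_x$ for a.e.\ $x$.
\item[\rm(II)] There are a set $A$ of positive measure, $\eps>0$ and a $\Sigma_\X\otimes\mathscr B(\Delta)$-measurable map $\Psi\colon A\times\Delta\to\Hc$ such that, for all $x\in A$ and $s\ne s'$,
\[
\Psi(x,s)\in K_x,\qquad\sfd_\infty\big(\Psi(x,s),\Psi(x,s')\big)\ge\eps.
\]
\end{itemize}
\end{proposition}
\begin{proof}
The alternatives are incompatible, since in case (II) the space $(K_x,\sfd_\infty)$ is not separable for $x\in A$.

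Fix a countable base $(U_j)_{j\in\N}$ of $\Hc$ and $\eps>0$. For closed $P\subset\Hc$, put
\[
P':=P\setminus\bigcup\big\{U_j:\diam_{\sfd_\infty}(P\cap U_j)\le\eps\big\}.
\]
For countable ordinals define $K_x^0:=K_x$ and $K_x^{\alpha+1}:=(K_x^\alpha)'$, taking intersections at limits. By induction, each $x\mapsto K_x^\alpha$ has measurable graph. Indeed, $\{x:\diam_{\sfd_\infty}(K_x^\alpha\cap U_j)>\eps\}$ is the projection of the measurable set
\[
\{(x,a,b):a,b\in K_x^\alpha\cap U_j,\ \sfd_\infty(a,b)>\eps\}.
\]
The real function
\[
h(\alpha):=\sum_j2^{-j}\mu_\X\big(\{x:K_x^\alpha\cap U_j\ne\varnothing\}\big)
\]
is non-increasing on $\omega_1$, so $h(\alpha)=h(\alpha+1)$ for some countable $\alpha$. For a.e.\ $x$, the closed sets $K_x^\alpha$ and $K_x^{\alpha+1}$ then meet the same $U_j$, and hence coincide. Let $A_\eps$ be the measurable set of those $x$ for which they coincide and are non-empty.

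\smallskip
\noindent\emph{Case 1: $A_\eps$ is null for every $\eps=1/m$.}
Fix such an $\eps$, with its ordinal $\alpha$. For $\beta<\alpha$ and $j\in\N$, choose a measurable map $a_{\beta,j}$ with $a_{\beta,j}(x)\in K_x^\beta\cap U_j$ when this set is non-empty, and $a_{\beta,j}(x)=0$ otherwise.

For a.e.\ $x$ we have $K_x^\alpha=\varnothing$. For such $x$, each $a\in K_x$ lies in $K_x^\beta\setminus K_x^{\beta+1}$ for some $\beta<\alpha$. Thus $a\in U_j$ for some $j$ with $\diam_{\sfd_\infty}(K_x^\beta\cap U_j)\le\eps$, and therefore $\sfd_\infty(a,a_{\beta,j}(x))\le\eps$. Collecting these countably many maps for all $m$ and applying Lemma \ref{le:coord}, we obtain (I).

\smallskip
\noindent\emph{Case 2: $A:=A_\eps$ has positive measure for some $\eps$.}
Write $P_x:=K_x^\alpha$, and fix a metric $\sfd$ inducing the topology of $\Hc$. For $x\in A$, every non-empty relatively open subset of $P_x$ has $\sfd_\infty$-diameter greater than $\eps$. For finite binary strings $t$, we construct basic open sets $O_t(x)$, whose index depends measurably on $x\in A$, such that:
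\begin{itemize}
\item[a)] $O_t(x)$ meets $P_x$;
\item[b)] $O_{t0}(x)$ and $O_{t1}(x)$ have closure in $O_t(x)$, and $\sfd$-diameter at most $2^{-|t|}$;
\item[c)] $\sfd_\infty(a,b)\ge\eps$ for all $a\in O_{t0}(x)$ and $b\in O_{t1}(x)$.
\end{itemize}
Start with the first $U_j$ meeting $P_x$. Given $O_t(x)$, two points of $P_x\cap O_t(x)$ differ by more than $\eps$ in some coordinate. Small basic neighbourhoods of these points satisfy a), b) and c). We select the first suitable pair of indices in a fixed enumeration of $\N^2$. This choice is measurable, because each set $\{x:P_x\cap U_j\ne\varnothing\}$ is measurable.

Let $\Psi(x,s)$ be the unique point of $\bigcap_kO_{s|k}(x)$. It belongs to the closed set $P_x$ by a) and b). The map $\Psi$ is a pointwise limit of countably valued measurable maps, and c) gives the required separation. Thus (II) holds.
\end{proof}

\subsection{The dual of the pullback}

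\begin{theorem}\label{thm:countable}
The following are equivalent:
\begin{itemize}
\item[i)] $\Ns^*$ is countably generated;
\item[ii)] $W_x'$ is separable for a.e.\ $x$;
\item[iii)] alternative {\rm(I)} holds.
\end{itemize}
If they hold, then $\varphi^*\Ns^*=(\varphi^*\Ns)^*$ for every nonsingular $\varphi$.
\end{theorem}
\begin{proof}
The equivalence of ii) and iii) follows from Proposition \ref{prop:dich}.

Assume (I), and let $L\in(\varphi^*\Ns)^*$. Dividing by $1+|L|$, we may suppose that $|L|\le1$. By Lemma \ref{le:coord},
\[
\inf_k|L-\varphi^*\omega_k|=\inf_k\sfd_\infty(a_L,a_{\omega_k}\circ\varphi)=0\qquad\text{a.e.}
\]
Hence $L$ is a uniform limit of sums $\sum_k\1_{E_k}\varphi^*\omega_k$ over countable partitions, and so $L\in\varphi^*\Ns^*$. Taking $\varphi={\rm id}$ shows that the $\omega_k$ generate $\Ns^*$, which is i).

Finally, suppose that both i) and (II) hold. Let $(\eta_j)$ enumerate the rational combinations of a generating sequence of $\Ns^*$. Then $\inf_j|\omega-\eta_j|=0$ a.e.\ for each $\omega\in\Ns^*$. Consider the measurable set
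\[
G:=\big\{(x,s)\in A\times\Delta:\ \inf_j\sfd_\infty(\Psi(x,s),a_{\eta_j}(x))=0\big\}.
\]
For each $s$, Lemma \ref{le:coord} applied to $\1_A\Psi(\cdot,s)$ shows that $(x,s)\in G$ for a.e.\ $x\in A$. For each $x$, only countably many $s$ satisfy $(x,s)\in G$, by the separation in (II). This contradicts Fubini's theorem for $\mu_\X\otimes\tau$.
\end{proof}

\section{The general case}

Throughout this section:
\begin{itemize}
\item[-] $\M$ is an arbitrary module over $\X$;
\item[-] $\varphi\colon\Y\to\X$ is nonsingular.
\end{itemize}

\subsection{Asplund modules}

\begin{definition}[Asplund module]
We say that $\M$ is \emph{Asplund} if $\Ns^*$ is countably generated for every countably generated closed submodule $\Ns\subset\M$. We say that $\M$ is Asplund \emph{on} $A\in\Sigma_\X$ if $\1_A\M$ is Asplund.
\end{definition}

For a finite measurable partition $\pi$ of $\Y$, let $\F_\pi$ be the $\sigma$-algebra generated by $\pi$ and $\varphi^{-1}(\Sigma_\X)$. We write $\|L\|_1:=\int|L|\,\d\mu_\Y$.

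\begin{lemma}[Averaging]\label{le:average}
Let $L\in(\varphi^*\M)^*$ with $|L|$ bounded. There is a unique $L_\pi\in\varphi^*\M^*$ such that
\begin{equation}\label{eq:average}
L_\pi(\varphi^*v)=\E[L(\varphi^*v)|\F_\pi]\qquad\text{for every }v\in\M_\infty.
\end{equation}
The map $L\mapsto L_\pi$ is linear, commutes with restriction to submodules of $\M$, and satisfies $\|L_\pi\|_1\le\|L\|_1$.
\end{lemma}
\begin{proof}
Put ${\rm Pr}(f):=\d\varphi_*(f\mu_\Y)/\d\mu_\X$. For $E\in\pi$ and $v\in\M_\infty$, define
\[
\omega_E(v):=\frac{{\rm Pr}(\1_EL(\varphi^*v))}{{\rm Pr}(\1_E)},
\]
with value $0$ where the denominator vanishes. This map is $L^\infty(\mu_\X)$-linear, and $|\omega_E(v)|\le\||L|\|_{L^\infty}|v|$. It therefore extends to an element of $\M^*$. Since
\[
\E[f|\F_\pi]=\sum_{E\in\pi}\1_E\,\frac{{\rm Pr}(\1_Ef)}{{\rm Pr}(\1_E)}\circ\varphi,
\]
the element $L_\pi:=\sum_{E\in\pi}\1_E\varphi^*\omega_E$ satisfies \eqref{eq:average}. That identity determines $L_\pi$, which gives linearity and compatibility with restrictions. Together with \eqref{eq:norm}, it also gives $|L_\pi|\le\E[\,|L|\,|\F_\pi]$.
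\end{proof}

\begin{proposition}\label{prop:suff}
If $\M$ is Asplund, then $\varphi^*\M^*=(\varphi^*\M)^*$.
\end{proposition}
\begin{proof}
Let $L\in(\varphi^*\M)^*$; we may suppose that $|L|\le1$. We claim that $(L_{\pi_k})$ is $\|\cdot\|_1$-Cauchy for every sequence $(\pi_k)$ of finite partitions, each refining the previous one.

By \eqref{eq:norm} and (M1), there is a countably generated closed submodule $\Ns\subset\M$ such that restriction to $\varphi^*\Ns$ preserves the pointwise norm of every difference $L_{\pi_k}-L_{\pi_l}$. It is thus enough to prove the claim for the restriction $\tilde L$ of $L$ to $\varphi^*\Ns$.

Theorem \ref{thm:countable} gives $\tilde L\in\varphi^*\Ns^*$. Hence $\tilde L$ is a limit in measure of simple elements $\Lambda=\sum_j\1_{F_j}\varphi^*\eta_j$. Replacing $\eta_j$ by $\1_{\{|\eta_j|\le2\}}\eta_j$, we make these elements uniformly bounded and obtain convergence in $\|\cdot\|_1$. For such $\Lambda$,
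\[
\Lambda_{\pi_k}=\sum_j\E[\1_{F_j}|\F_{\pi_k}]\,\varphi^*\eta_j,
\]
which converges in $\|\cdot\|_1$ by the scalar martingale theorem. As averaging is a contraction, $(\tilde L_{\pi_k})$ is Cauchy. This proves the claim.

It follows that the net $(L_\pi)$, directed by refinement, is Cauchy. Otherwise there would be $\delta>0$ such that every $\pi$ has a refinement $\pi'$ with $\|L_\pi-L_{\pi'}\|_1>\delta$, and iteration would contradict the claim. Let $\Lambda$ be its limit in the Banach space $(\varphi^*\M^*)_1$. For bounded $f$, the net $\E[f|\F_\pi]$ converges to $f$ in $L^1(\mu_\Y)$, since it is eventually equal to $f$ when $f$ is simple. By \eqref{eq:average}, $\Lambda(\varphi^*v)=L(\varphi^*v)$ for all $v\in\M_\infty$. Thus $L=\Lambda\in\varphi^*\M^*$.
\end{proof}

\subsection{The dual of the pullback and the pullback of the dual}

\begin{definition}[Diffuse set]\label{def:diffuse}
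A set $E\in\Sigma_\Y$ is a \emph{$\varphi$-atom} if every measurable subset of $E$ agrees, up to a null set, with $E\cap\varphi^{-1}(B)$ for some $B\in\Sigma_\X$. Let $\Y_d$ be the complement of the essential union of all $\varphi$-atoms. We put
\[
\nu:=\varphi_*(\mu_\Y|_{\Y_d}),\qquad D_\varphi:=\{\d\nu/\d\mu_\X>0\}.
\]
\end{definition}

Measurable subsets of $\varphi$-atoms are $\varphi$-atoms, so $\Y\setminus\Y_d$ is a countable disjoint union of them. For example, $D_\varphi=\varnothing$ for the identity, and $D_\varphi=\X$ for the projection $\X\times[0,1]\to\X$.

\begin{lemma}\label{le:maharam}
There is a measurable map $\sigma\colon\Y_d\to\Delta$ such that $(\varphi,\sigma)_*(\mu_\Y|_{\Y_d})=\nu\otimes\tau$.
\end{lemma}
\begin{proof}
We use Maharam's lemma \cite[331B]{Fremlin} in the following form. If $E\in\Sigma_\Y$ contains no $\varphi$-atom of positive measure, then there is a measurable $F\subset E$ with
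\[
\mu_\Y(F\cap\varphi^{-1}(B))=\tfrac12\mu_\Y(E\cap\varphi^{-1}(B))\qquad\text{for all }B\in\Sigma_\X.
\]
Starting from $E_\varnothing:=\Y_d$, split each $E_t$ in this way into $E_{t0}$ and $E_{t1}$. Then $\mu_\Y(E_t\cap\varphi^{-1}(B))=2^{-|t|}\nu(B)$. Define $\sigma(y)$ by requiring $y\in E_{\sigma(y)|k}$ for every $k$.
\end{proof}

\begin{theorem}[Commutation of duals and pullbacks]\label{thm:main}
Let $\varphi\colon\Y\to\X$ be a nonsingular map between $\sigma$-finite measure spaces, and let $\M$ be a module over $\X$. Then
\[
\varphi^*\M^*=(\varphi^*\M)^*\qquad\Longleftrightarrow\qquad\M\text{ is Asplund on }D_\varphi.
\]
\end{theorem}
\begin{proof}
Write $D:=D_\varphi$. Suppose that $\M$ is Asplund on $D$, and let $L\in(\varphi^*\M)^*$ with $|L|\le1$.

If $E$ is a $\varphi$-atom and $\pi:=\{E,\Y\setminus E\}$, then $\1_Ef=\1_E\E[f|\F_\pi]$ for every bounded measurable $f$. Hence $\1_EL=\1_EL_\pi\in\varphi^*\M^*$. Next, $\Y_d\subset\varphi^{-1}(D)$ up to a null set. Thus $\1_{Y_d}L$ vanishes on $\varphi^*(\1_{\X\setminus D}\M)$ and can be viewed as an element of $(\varphi^*(\1_D\M))^*$. By Proposition \ref{prop:suff} it belongs to
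\[
\varphi^*(\1_D\M)^*=\varphi^*(\1_D\M^*)\subset\varphi^*\M^*.
\]
Summing over a countable partition of $\Y$ into $\Y_d$ and $\varphi$-atoms gives $L\in\varphi^*\M^*$.

Conversely, suppose that $\Ns\subset\1_D\M$ is a countably generated closed submodule whose dual is not countably generated. By Theorem \ref{thm:countable}, alternative (II) holds for $\Ns$, with some $A$, $\eps$ and $\Psi$. Since $K_x=\{0\}$ for a.e.\ $x\notin D$, we have $A\subset D$ up to a null set. Therefore $Z:=\Y_d\cap\varphi^{-1}(A)$ has measure $\nu(A)>0$. With $\sigma$ as in Lemma \ref{le:maharam}, Lemma \ref{le:coord} provides $L\in(\varphi^*\Ns)^*$ such that
\[
a_L=\Psi(\varphi,\sigma)\quad\text{on }Z,\qquad a_L=0\quad\text{elsewhere}.
\]
For $\omega\in\Ns^*$, consider the measurable set
\[
\{(x,s)\in A\times\Delta:\ \sfd_\infty(\Psi(x,s),a_\omega(x))<\eps/2\}.
\]
It contains at most one point over each $x$, so it is $\nu\otimes\tau$-null. By Lemmas \ref{le:coord} and \ref{le:maharam}, $|L-\varphi^*\omega|\ge\eps/2$ a.e.\ on $Z$. This inequality passes to simple elements and then to their limits:
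\[
|L-\Lambda|\ge\eps/2\quad\text{a.e.\ on }Z,\qquad\text{for every }\Lambda\in\varphi^*\Ns^*.
\]
In particular $L\notin\varphi^*\Ns^*$. By (M2), $L$ extends to an element of $(\varphi^*\M)^*$. The extension is not in $\varphi^*\M^*$, since otherwise its restriction would be in $\varphi^*\Ns^*$.
\end{proof}

We now restate this in terms of sections. A section of $V'_{\varphi(\star)}$ is \emph{simple} if it has the form $\sum_{j=1}^n\1_{E_j}\,\omega_j\circ\varphi$, with $E_j\in\Sigma_\Y$ and $\omega_j$ weakly measurable sections of $V'_\star$ over $\X$. It is \emph{strong} if it is an a.e.\ limit, in the norms of the fibres, of a sequence of simple sections. When $\X$ is a point, this is Bochner measurability.

\begin{corollary}[Strong description]\label{cor:strong}
Let $V_\star$ be an admissible bundle representing $\M$, for instance either bundle of \cite{GLP}. Every element of $(\varphi^*\M)^*$ is represented by a strong section if and only if $\M$ is Asplund on $D_\varphi$.
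\end{corollary}
\begin{proof}
By Theorem \ref{thm:main}, it suffices to show that the strong sections represent exactly $\varphi^*\M^*$. They represent elements of this closed submodule by \eqref{eq:weaknorm}.

Conversely, write $\Lambda\in\varphi^*\M^*$ as $\sum_n\Lambda_n$, with $\Lambda_n$ simple and $\sum_n|\Lambda_n|<\infty$ a.e. Theorem \ref{thm:weak} for the identity map gives simple sections $w_n$ representing $\Lambda_n$, with $\|w_n(y)\|=|\Lambda_n|(y)$ a.e. The series $\sum_nw_n(y)$ converges in norm for a.e.\ $y$, and its sum represents $\Lambda$.
\end{proof}

\subsection{How to recognize Asplund modules}

\begin{theorem}\label{thm:asplund}
Let $V_\star$ be any strong Banach bundle representing $\M$, and let $p\in(1,\infty)$. The following are equivalent:
\begin{itemize}
\item[i)] $\M$ is Asplund;
\item[ii)] $\psi^*\M^*=(\psi^*\M)^*$ for every nonsingular map $\psi$ into $\X$;
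\item[iii)] $\psi^*\M^*=(\psi^*\M)^*$ for the projection $\psi\colon\X\times[0,1]\to\X$;
\item[iv)] for every sequence $(u_n)$ of strongly measurable sections, the closed span of $\{u_n(x)\}$ has separable dual for a.e.\ $x$;
\item[v)] $\M_p$ is an Asplund Banach space.
\end{itemize}
If a single sequence of strongly measurable sections spans a dense subspace of almost every fibre, these conditions hold if and only if $V_x'$ is separable for a.e.\ $x$.
\end{theorem}
\begin{proof}
Conditions i), ii) and iii) are equivalent by Proposition \ref{prop:suff} and Theorem \ref{thm:main}. The equivalence of i) and iv) is Theorem \ref{thm:countable}. The last assertion follows from iv), because separability of the dual passes to closed subspaces.

\smallskip
\noindent i) $\Rightarrow$ v). Let $S\subset\M_p$ be a closed subspace with a dense sequence $(u_n)$, and let $\Ns$ be the submodule generated by this sequence. Take $(\omega_k)$ as in (I). As in the proof of Theorem \ref{thm:countable}, every bounded element of $\Ns^*$ is a uniform limit of countable gluings of a fixed multiple of the $\omega_k$. Since $q<\infty$, the finite sums $\sum_kf_k\omega_k$, with $f_k\in L^q(\mu_\X)$, are therefore dense in $(\Ns^*)_q$. By (M3) and the Hahn--Banach theorem, their restrictions to $S$ are dense in $S'$.

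Let $\Sigma_0$ be the countably generated $\sigma$-algebra generated by representatives of the functions $\omega_k(u_n)$. Replacing each $f_k$ by $\E[f_k|\Sigma_0]$ does not change the restriction to $S$. As $L^q(\Sigma_0,\mu_\X)$ is separable, so is $S'$.

\smallskip
\noindent v) $\Rightarrow$ i). Suppose that (II) holds for some countably generated closed submodule $\Ns$, with coordinates $(v_n)$. Choose a countably generated $\sigma$-algebra $\Sigma_0\ni A$ such that $\Psi$ is $\Sigma_0\otimes\mathscr B(\Delta)$-measurable. The closed span $S\subset\M_p$ of $\{\1_Bv_n:B\in\Sigma_0,\ n\in\N\}$ is separable. For $s\in\Delta$, let $\omega_s\in\Ns^*$ have coordinates $\1_A\Psi(\cdot,s)$.

Given $s\ne s'$, put $g_n:=(\omega_s-\omega_{s'})(v_n)$. These functions are $\Sigma_0$-measurable, and $\sup_n|g_n|\ge\eps$ on $A$. Partition $A$ into sets $B_n\in\Sigma_0$ with $|g_n|>\eps/2$ on $B_n$. Then $v:=\sum_n\1_{B_n}{\rm sign}(g_n)v_n$ lies in the unit ball of $S$, and
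\[
\int(\omega_s-\omega_{s'})(v)\,\d\mu_\X\ge\frac\eps2\mu_\X(A).
\]
Thus $S'$ contains an uncountable uniformly separated set, and $\M_p$ is not Asplund.
\end{proof}

In particular, duals commute with all pullbacks if $\M_2$ is reflexive, or if some bundle representing $\M$ has Asplund fibres almost everywhere. In iv), however, one cannot require the whole fibres to be Asplund.

\begin{example}[Lifted fibres]{\rm
The module $\M:=L^0([0,1];c_0)$ is Asplund, by iv) for the constant bundle. We show that every fibre of its lifting bundle contains $\ell^\infty$ isometrically, and so is not Asplund.

Fix a multiplicative lifting $\ell$ and a point $x$. Repeated halving gives sets $[0,1]=C_0\supset C_1\supset\cdots$ of measure $2^{-n}$ with $x\in\ell(C_n)$. For $a\in\ell^\infty$, put
\[
v_a:=\sum_{n\ge1}\1_{C_n\setminus C_{n+1}}(a_1,\dots,a_n,0,0,\dots)\in\M_\infty.
\]
Almost everywhere on $C_n$ we have $\max_{k\le n}|a_k|\le|v_a|\le\|a\|_\infty$. Hence $\|\ell(v_a)_x\|=\ell(|v_a|)(x)=\|a\|_\infty$, and $a\mapsto\ell(v_a)_x$ is a linear isometry.
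\fr}\end{example}

\appendix
\section{The velocity of a test plan}

In \cite[Theorem 2.3.18]{Gigli14}, the velocity of a test plan is realized in the pullback of the tangent module, assuming the latter to be separable. By Proposition \ref{prop:suff}, the dual of the pullback of the cotangent module equals the pullback of the tangent module as soon as the cotangent module is Asplund. The following example shows that some assumption is needed, even on compact spaces.

Let $\X:=\prod_{n\ge1}\R/2^{-n}\mathbb Z$, with Haar measure $\mathfrak m$ and distance $\sup_n\sfd_n(x_n,x_n')$, where $\sfd_n$ is the distance on the $n$-th circle. This is a compact metric measure space. Choose $x$ with law $\mathfrak m$ and, independently, uniform independent signs $s\in\{-1,1\}^\N$. The curve $\gamma_t:=x+ts$, $t\in[0,1]$, is $1$-Lipschitz, and $\gamma_t$ has law $\mathfrak m$ for each $t$. The law of $\gamma$ is therefore a test plan.

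Let $\Y:=\X\times\{-1,1\}^\N\times[0,1]$ with the product measure, and let ${\rm e}(x,s,t):=x+ts$. Write $\M$ for the $L^0$-cotangent module of $\X$, so that $\M^*$ is the tangent module. For Sobolev functions $f$ we have $|\frac{\d}{\d t}f(\gamma_t)|\le|\d f|\circ{\rm e}$ a.e., and the elements ${\rm e}^*\d f$ generate ${\rm e}^*\M$. Thus there is a unique $L\in({\rm e}^*\M)^*$, the \emph{velocity} of the plan, such that
\[
L({\rm e}^*\d f)=\frac{\d}{\d t}f(\gamma_t),
\]
and it satisfies $|L|\le1$.

\begin{proposition}
For every $\Lambda\in{\rm e}^*\M^*$ we have $|L-\Lambda|\ge1$ a.e. In particular, no element of the pullback of the tangent module approximates the velocity better than $0$ does.
\end{proposition}
\begin{proof}
The function $f_n(x):=\sfd_n(x_n,0)$ is $1$-Lipschitz. Let $g_n(x)\in\{-1,1\}$ be its derivative with respect to $x_n$, which exists $\mathfrak m$-a.e. The form $\theta_n:=g_n\,\d f_n$ satisfies $|\theta_n|\le1$ and $L({\rm e}^*\theta_n)=s_n$. Therefore, for $b\in\M^*$,
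\[
|L-{\rm e}^*b|\ge\sup_n\big|s_n-b(\theta_n)\circ{\rm e}\big|.
\]
By translation invariance of $\mathfrak m$, the variables ${\rm e}$ and $s$ are independent. For any fixed real sequence $(c_n)$, almost surely $s_nc_n\le0$ for some $n$, and then $|s_n-c_n|\ge1$. By Fubini's theorem, $|L-{\rm e}^*b|\ge1$ a.e. The inequality passes to simple elements and to their limits.
\end{proof}

\end{document}
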